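# Thresholds for critical Moser–Trudinger extremals: large exponents and failure at the endpoint

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the critical singular anisotropic Moser–Trudinger supremum under the constraint $\|F(\nabla u)\|_N^a+\|u\|_q^N\le1$. Guo and Liu determined when it is attained for $q<q_+=N^2/(N-\beta)$. We prove that for every $q\ge q_+$ there is a finite threshold $a_c$ between attainment and non-attainment. The supremum is attained at $a_c$ in dimensions two and three, and for explicit ranges of $q$ in every dimension. In high dimensions attainment at $a_c$ can fail, and in that regime we compute $a_c$ exactly. We also prove that the upper threshold of the classical non-singular inequality is finite and attained.

## 1. Introduction

Let $N\ge2$. Let $F$ be a norm on $\mathbb R^N$ which, away from the origin, is $C^2$ with $\operatorname{Hess}F^2$ positive definite. Let $F^o$ be its polar norm and $\kappa=|\{F^o<1\}|$. For $0\le\beta<N$ and $q>1$ put
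$$n=N-1,\qquad p=\frac Nn,\qquad \delta=1-\frac\beta N,\qquad \lambda=\delta N^p\kappa^{1/n},$$
$$q_+=\frac{N^2}{N-\beta},\qquad \sigma=\frac q{q_+}=\frac{q\delta}N,\qquad S=n\sigma,\qquad m=\lfloor S\rfloor+1.$$
Write $\Phi_j(y)=\sum_{i\ge j}y^i/i!$. Let $D^{N,q}$ be the completion of $C_c^\infty(\mathbb R^N)$ for the norm $\|\nabla u\|_N+\|u\|_q$. For $a>0$ we study
$$\mathcal A_a=\sup_{\substack{u\in D^{N,q}\\ \|F(\nabla u)\|_N^a+\|u\|_q^N\le1}}\mathcal J(u),\qquad \mathcal J(u)=\int_{\mathbb R^N}\frac{\Phi_m(\lambda|u|^p)}{F^o(\mathbf x)^\beta}\,d\mathbf x .$$
The power $N$ on $\|u\|_q$ is the borderline one. For $\beta>0$, a larger power gives an infinite supremum and a smaller power always gives attainment; see [GL].

### Previous results

- Guo and Liu [GL] treated $0<\beta<N$ and $1<q<q_+$. Put $q_-=\frac{N-2}{N-1}q_+$. If $q<q_-$, then $\mathcal A_a$ is attained for all $a$. If $q_-\le q<q_+$, there is a finite $a_c>N$ such that $\mathcal A_a$ is attained exactly when $a\le a_c$.
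- For $q\ge q_+$, Liang and Xiong [LX, Theorem 1.2] obtained a threshold under an additional condition relating $\kappa$ to a Gagliardo–Nirenberg constant. As recorded in the closing remark of [GL], their theorem decides neither finiteness of the upper threshold nor attainment there.
- For the classical Li–Ruf functional [LR], with $\beta=0$ and $q=N$, Nguyen [Ng] proved the existence of lower and upper thresholds; see also [IIW]. To my knowledge, finiteness of the upper threshold and attainment there were open. The finiteness proof in [GL] uses $\beta>0$.

### New results

Set
$$a_*=N\Big(1+\frac{N}{(N-1)\sigma^2}\sum_{j=1}^{N-1}\frac1{j^2}\Big).$$

**Theorem 1.** Let $N\ge2$, $0\le\beta<N$ and $q\ge q_+$. There is $a_c=a_c(N,q,\beta)\in[a_*,\infty)$, independent of $F$, such that $\mathcal A_a$ is attained for $0<a<a_c$ and is not attained for $a>a_c$.

**Theorem 2.** In Theorem 1, suppose that $N\in\{2,3\}$, or $q\le7q_+$, or $q\ge8Nq_+$. Then $a_c>a_*$, and $\mathcal A_a$ is attained if and only if $0<a\le a_c$.

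Together with [GL], this gives the full attainment classification in dimensions two and three, for all $q>1$ and $0<\beta<N$. The same pattern does not hold in all dimensions.

**Theorem 3.** There is an absolute constant $\sigma_0$ with the following property. Let $0\le\beta<N$, and suppose that
$$\sigma_0\le q/q_+\le N^{1/10},\qquad (m-S)^{\beta/N}\ge\tfrac12 .$$
Then $a_c=a_*$, and $\mathcal A_a$ is attained if and only if $0<a<a_*$. In particular, there is no maximizer at the threshold.

The second condition holds, for example, if $\beta=0$ or if $q/q_+$ is an integer.

**Theorem 4.** Let $N\ge2$, $\beta=0$, and
$$\mathcal B_a=\sup\Big\{\int_{\mathbb R^N}\Phi_{N-1}(\lambda|u|^p)\,d\mathbf x:\ \|F(\nabla u)\|_N^a+\|u\|_N^N\le1\Big\}.$$
There is $a^\sharp\in(N,\infty)$ such that, for $a>N/(N-1)$, $\mathcal B_a$ is attained if and only if $a\le a^\sharp$.

All maximizers can be chosen nonnegative and Wulff symmetric. For $N\ge4$ and $7<\sigma<8N$, outside the range of Theorem 3, these theorems leave the single value $a=a_c$ undecided. We do not compute $\sigma_0$.

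### Method and notation

The reduction to a scalar problem follows [LLZ] and [GL]. In place of blow-up analysis we use an entropy formula, based on the Gibbs principle and monotone transport. Li and Sun [LS] used these two tools for the Carleson–Chang problem [CC] on a ball. Our localization step is a quantitative form of the two-point argument of Moser [M] and Adams [A]. For refined planar expansions, see [MM, IMNS].

The main new estimate is Proposition 9. It is a global upper bound with the sharp first-order term and an error that is uniform in $N,q,\beta$.

From now on $\sigma\ge1$. We write
$$H_n=\sum_{j\le n}\frac1j,\quad H_n^{(i)}=\sum_{j\le n}\frac1{j^i},\quad c_1=\frac p2H_n^{(2)},\quad k_*=\frac{a_*}N=1+\frac{2c_1}{\sigma^2},$$
$$\vartheta=m-S\in(0,1],\qquad \phi(z)=z-1-\log z.$$
The bounds $\zeta(2)-1/n\le H_n^{(2)}\le 2n/N$ and $H_n^{(2)}\ge1$ give $\zeta(2)/2\le c_1\le1$.

## 2. Reduction to one variable

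A *profile* is a nondecreasing function $t:(0,\infty)\to(-\infty,\infty]$, not identically $\infty$, for which
$$E(t)=\int_0^\infty t'(w)^{-n}\,dw,\qquad Q(t)=\int_0^\infty e^{-t(w)/\delta}\,d(w^q)$$
are finite. Here $t'$ is the a.e. derivative, and $t'^{-n}=0$ where $t=\infty$. Write $E_t(z)$ and $Q_t(z)$ for the same integrals over $(0,z)$, and put
$$J(t)=\int_0^\infty\Phi_{m-1}(w^p)\,e^{-t(w)}\,d(w^p).$$
To *truncate* $t$ at $z$ means to set $t=\infty$ on $(z,\infty)$.

Convex symmetrization [AFTL] preserves $\|u\|_q$ and does not increase $\|F(\nabla u)\|_N$. By the Hardy–Littlewood inequality it does not decrease $\mathcal J$. So we may assume
$$u(\mathbf x)=\lambda^{-1/p}\,\mathrm w\big(-N\delta\log F^o(\mathbf x)\big),$$
with $\mathrm w\ge0$ nondecreasing and locally absolutely continuous on $\mathbb R$. Let $t$ be the generalized inverse of $\mathrm w$. Polar coordinates, a change of variables and the layer-cake formula give
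$$\|F(\nabla u)\|_N^N=\int_{\mathbb R}\mathrm w'^N=E(t),\qquad \|u\|_q^q=\kappa\lambda^{-q/p}Q(t),\qquad \mathcal J(u)=\frac\kappa\delta J(t).$$
Every profile arises in this way. Indeed, $t'>0$ a.e. on $\{t<\infty\}$, so its inverse is locally absolutely continuous. Dilating $u$ adds a constant to $t$, which preserves $E$ and $J/Q^\delta$.

Monotonicity, Hölder's inequality and Young's inequality give, respectively,
$$w^qe^{-t(w)/\delta}\le Q(t),\tag{1}$$
$$t(w_2)\ge t(w_1)+(w_2-w_1)^p\big(E_t(w_2)-E_t(w_1)\big)^{-1/n}\qquad(w_1<w_2),\tag{2}$$
$$\theta\, t'+\frac{s^N}n\,t'^{-n}\ge p\,s\,\theta^{1/p}\qquad(\theta,s>0).\tag{3}$$

Put
$$\chi(y)=y^{1-S}\Phi_{m-1}(y)=\sum_{j\ge m}\frac{y^{j-S}}{(j-1)!},\qquad \chi_1(y)=\int_0^y\chi(z)\frac{dz}z=\sum_{j\ge m}\frac{y^{j-S}}{(j-1)!\,(j-S)}.$$
In the variable $y=w^p$ we have $Q=\frac S\delta\int(y^Se^{-t})^{1/\delta}\frac{dy}y$ and $J=\int\chi(y)\,y^Se^{-t}\frac{dy}y$. Since $\chi$ is increasing, Hölder's inequality gives
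$$\int_0^{y_0}\Phi_{m-1}(y)e^{-t}\,dy\le B(y_0)\,Q(t)^\delta,\qquad B(y_0):=S^{-\delta}\chi(y_0)^\delta\chi_1(y_0)^{1-\delta}.\tag{4}$$

For $0<x<1$ define
$$f(x)=\sup\{J(t):\ Q(t)=1,\ E(t)\le1-x\}.$$
This function does not depend on $F$.

**Lemma 5.** The supremum $f(x)$ is finite and attained. The function $f$ is upper semicontinuous, and $f(1-)=0$.

*Proof.* Let $x_j\to x\in(0,1]$, $Q(t_j)=1$ and $E(t_j)\le1-x_j$. A subsequence of the corresponding functions $u_j$ converges weakly in $D^{N,q}$ and a.e. Let $t$ be the profile of the limit, with $t\equiv\infty$ if the limit is zero. Then $Q(t)\le1$, $E(t)\le1-x$, and $t_j\to t$ outside a countable set.

By (1) and (2), $t_j(w)\ge N\sigma\log w$, and $t_j(w)\ge(w-1)^p(1-x_j)^{-1/n}$ for $w>1$. So dominated convergence applies to $J(t_j)$ away from $w=0$. The part near $0$ is uniformly small by (4). Hence $J(t_j)\to J(t)<\infty$. If $x=1$, the limit function is zero. All the assertions follow. ∎

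For $k>0$ put
$$P_k(x)=\frac{1-(1-x)^k}{kx}=\frac1x\int_0^x(1-s)^{k-1}ds .$$
This is strictly decreasing in $k$, and
$$P_{1+h}(x)=1-\frac h2x+\frac{h(h-1)}6x^2+O(x^3).\tag{5}$$

Let $a=Nk$ and $E(t)=1-x$. The constraint reads $\|u\|_q^N\le kxP_k(x)$, and equality is reached by a dilation. Therefore, with $c_0=\kappa^{1-\delta}\lambda^S/\delta$,
$$\mathcal A_{Nk}=c_0k^\sigma\sup_{0<x<1}P_k(x)^\sigma x^\sigma f(x).\tag{6}$$
By Lemma 5, $\mathcal A_{Nk}$ is attained exactly when the supremum in (6) is attained.

**Lemma 6.** Let $W\ge0$ be bounded and upper semicontinuous on $(0,1)$. Suppose $W(x)=1+d\,x+o(x)$ at $0$, with $d>0$. Put $k_0=1+2d/\sigma$, and assume $\limsup_{x\to1}W(x)<k_0^\sigma$. Let
$$\Theta_k=P_k^\sigma W,\qquad \mathcal K=\{k>0:\ \Theta_k(x)\ge1\text{ for some }x\in(0,1)\}.$$
Then $\mathcal K$ is an interval with endpoints $0$ and $k_c\in[k_0,\infty)$. If $\Theta_{k_0}>1$ somewhere, then $k_c>k_0$ and $k_c\in\mathcal K$.

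*Proof.* Monotonicity in $k$ shows that $\mathcal K$ is an initial interval. By (5),
$$\Theta_k(x)=1+\tfrac\sigma2(k_0-k)x+o(x),$$
so $(0,k_0)\subset\mathcal K$.

Fix $k'>k_0$. There is $x_0>0$ such that $\Theta_k\le\Theta_{k'}<1$ outside $[x_0,1-x_0]$ for all $k\ge k'$. On this interval $P_k\le1/(kx_0)$. Hence $k_c<\infty$.

If $\Theta_{k_0}>1$ somewhere, then $k_c>k_0$ by continuity in $k$. Choose $k'\in(k_0,k_c)$, a sequence $k_j\uparrow k_c$, and points $x_j$ with $\Theta_{k_j}(x_j)\ge1$. The $x_j$ eventually lie in $[x_0,1-x_0]$. Upper semicontinuity gives $k_c\in\mathcal K$. ∎

## 3. The outer constant

Define
$$\mathcal G_t(z)=t(z)+\tfrac1nE_t(z)-pz,\qquad G(z)=\inf_t\big\{\mathcal G_t(z)+\delta\log Q(t)\big\},$$
where the infimum is over all profiles. By (3) with $\theta=s=1$, each $\mathcal G_t$ is nondecreasing, and hence so is $G(z)$. Put
$$G=\lim_{z\to\infty}G(z),\qquad\omega(z)=G-G(z),\qquad D=e^{H_n-G}(S/e)^\sigma,\qquad W(x)=\frac{x^\sigma f(x)}D .$$

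**Lemma 7.**

(a) $G$ is finite, $e^G\le(\delta^q\Gamma(q+1))^\delta$, and
$$D\le e^{H_n}\Big(\frac eS\Big)^S\Big(\frac e{p^N}\Big)^\sigma\Big(\frac\delta{e\sigma}\Big)^\delta.\tag{7}$$

(b) For $z>N\sigma$, $\ \omega(z)\le-\log\big(1-e^{-N\sigma\phi(z/(N\sigma))}\big)$.

(c) If $Q(t)=1$, then for all $w,s>0$,
$$t(w)+\frac{s^N}nE_t(w)-psw+N\sigma\log s\ge G-\omega(sw).\tag{8}$$

(d) For large $z$ there is a profile $t_0$, truncated at $z$, with $t_0(w)-w$ nondecreasing, $Q(t_0)=1$, and
$$E(t_0)=z-S+O(e^{-cz}),\qquad t_0(z)=G+z+\sigma+O(e^{-cz}).$$
The constants in (d) may depend on $N,q,\beta$.

*Proof.* (a) The profile $t(w)=w$ gives the upper bound for $G$.

For the lower bound take $z=N\sigma$, and let $\nu$ have distribution function $(w/z)^N$ on $(0,z)$. Let $t(z)<\infty$. By (1), $t$ is $\nu$-integrable. Jensen's inequality gives
$$\delta\log Q(t)\ge-\int t\,d\nu+\delta\int\log\frac{qw^{q-1}}{Nw^nz^{-N}}\,d\nu=-\int t\,d\nu+N\sigma\log z-\sigma+\delta\log\frac{e\sigma}\delta .$$
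By (3),
$$t(z)-\int t\,d\nu+\frac1nE_t(z)\ge p\int_0^z(w/z)^n\,dw=p\sigma .$$
Hence $G\ge N\sigma\log(N\sigma)-(N+1)\sigma+\delta\log(e\sigma/\delta)$, which is (7).

(b) Replace $t$ by $t(w)+\int_0^w(1-t')_+$. This does not increase $Q$. It does not increase $\mathcal G_t(z)$ either, since $t'+t'^{-n}/n$ is minimal at $t'=1$. So in the definition of $G(z)$ we may assume that $t(w)-w$ is nondecreasing.

Let $\gamma$ be a Gamma random variable with shape $q$ and scale $1$. For such $t$, $Q(t)$ is a constant times the expectation of a nonincreasing function of $w=\delta\gamma$. Therefore
$$Q(t)\le Q_t(z)/\mathbb P(\delta\gamma\le z).\tag{9}$$
Redefine $t$ to have slope one beyond $z$. Then $\mathcal G_t$ is constant on $[z,\infty)$, and (9) gives $G\le G(z)-\delta\log\mathbb P(\delta\gamma\le z)$. Chernoff's bound gives $\mathbb P(\delta\gamma>z)\le e^{-q\phi(z/(N\sigma))}$. Since $q\ge N\sigma$, (b) follows.

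(c) Apply the definition of $G(sw)$ to $t(\cdot/s)$. This rescaling multiplies $E$ by $s^N$ and $Q$ by $s^q$.

(d) Choose $t_0$, truncated at $z$, with $t_0(w)-w$ nondecreasing, $Q(t_0)=1$ and $\mathcal G_{t_0}(z)\le G+e^{-z}$. Then $E(t_0)\le z$.

Let $\Psi(s)$ be the left side of (8) for $t=t_0$ and $w=z$. On $[1/2,2]$ we have $|\Psi''|\le Cz$ and, by (b), $\Psi(s)\ge\Psi(1)-Ce^{-cz}$. Taking $s=1\pm e^{-cz/2}$ shows that $\Psi'(1)=p(E(t_0)-z+S)$ is exponentially small. The formula for $t_0(z)$ follows from $\mathcal G_{t_0}(z)=G+O(e^{-cz})$. ∎

## 4. An entropy formula

Let $\mu$ be a probability measure on $(w_1,w_2)$, where $0<w_1<w_2<\infty$. Assume its density is locally bounded above and below by positive constants. Write $\mathbb E$ for expectation under $\mu$, and define
$$v(w)=\mu\big((w,w_2)\big)^{1/N},\qquad \ell=-\log(1-v),\qquad M=w_1+\int_{w_1}^{w_2}v^n\,dw,$$
$$s=M^{1/n},\qquad \tau=\frac{s^N}n=\frac{M^p}n,\qquad X=\tau\Big(1-\frac wM\Big).$$
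Regard $X$ as an increasing, locally Lipschitz function of $\ell\in(0,\infty)$, and put $r=dX/d\ell$.

The variable $\ell$ has distribution function $v^N=(1-e^{-\ell})^N$ and density $g=Nv^n(1-v)$. This is the law of a sum of independent exponential variables with means $1,\frac12,\dots,\frac1N$. So, with $\xi=\ell-H_N$,
$$\mathbb E\xi=0,\qquad \mathbb E\xi^2=V:=H_N^{(2)},\qquad \mathbb E\xi^3=2U,\quad U:=H_N^{(3)}.$$
Also $\mathbb E\log g=\log N-n/N-H_N=\log N-1-H_n$.

Let $\mathbb E'$ denote expectation when $\ell$ has distribution function $v^n$ instead. The definition of $M$ says that $\mathbb E'w=M$, that is, $\mathbb E'X=0$. Hence
$$N\,\mathbb EX=N\int(v^n-v^N)\,dX=\mathbb Er.\tag{10}$$

Finally put
$$b(X)=n\tau\Big[\Big(1-\frac X\tau\Big)^p-1+\frac{pX}\tau\Big]+\frac1n\log\Big(1-\frac X\tau\Big).$$
For $\frac14\le1-X/\tau\le4$, Taylor's formula gives
$$b(X)=\frac p{2\tau}\Big[\Big(X-\frac1N\Big)^2-\frac1{N^2}\Big]+\frac1{\tau^2}\Big[\frac{p(2-p)}6X^3-\frac{X^2}{2n}\Big]+O\Big(\frac{|X|^3+X^4}{\tau^3}\Big).\tag{11}$$
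The implied constant is absolute, because $n(p-1)=1$.

**Lemma 8.** If $t$ is $\mu$-integrable, then
$$\log\int_{w_1}^{w_2}e^{w^p-t}\,d(w^p)\ge H_n+n\tau-\mathbb Et-\mathbb E\phi(r)+\mathbb Eb(X).$$
Equality holds if $\mu$ is proportional to $e^{w^p-t}d(w^p)$.

*Proof.* We have $e^{w^p}|d(w^p)/dX|=Ne^{n\tau-NX+b(X)}$, and $X$ has density $g/r$. So the integral equals
$$\mathbb E\big[Ne^{n\tau-NX+b(X)-t}\,r/g\big].$$
Apply Jensen's inequality, (10), and the value of $\mathbb E\log g$. In the stated equality case the random variable in brackets is constant. ∎

## 5. A dimension-free upper bound

In this section $c$ and $C$ denote positive absolute constants.

**Proposition 9.** There are absolute constants $L$ and $C$ with the following property. If
$$y_0\ge LN\qquad\text{and}\qquad\omega(z)\le(N/z)^2\ \text{ for all }z\ge y_0,\tag{12}$$
then for all $0<x<1$,
$$W(x)\le\exp\Big(\frac{c_1x}\sigma+\frac{Cx^2}{\sigma^2}\Big)+\frac{B(y_0)}D\,x^\sigma .\tag{13}$$
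Moreover, for fixed $N,q,\beta$, we have $W(x)\le1+c_1x/\sigma+o(x)$ as $x\to0$.

*Proof.* We take $L\ge8$ and enlarge it twice below. Let $t$ attain $f(x)$, and put
$$\tau_0=\sigma/x,\qquad\alpha(w)=x+E_t(w)\le1,\qquad\tilde t=t-G+\sigma\log(n\tau_0)-\sigma .$$
Then (8) becomes, for all $s>0$ and $\tau=s^N/n$,
$$\tilde t(w)\ge psw-\tau\alpha(w)+\sigma\phi(\tau/\tau_0)-\omega(sw).\tag{14}$$

Use the variable $\eta=w^p/N$. Put $\eta_0=y_0/N$ and $\rho(\eta)=e^{w^p-\tilde t(w)}$ for $\eta\ge\eta_0$. By (4),
$$W(x)\le W^++\frac{B(y_0)}Dx^\sigma,\qquad W^+:=Ne^{-H_n}\int_{\eta_0}^\infty\rho\,d\eta .$$
Note that $e^{-1}\le Ne^{-H_n}\le1$. To prove (13) we may assume $W^+\ge\frac12$.

**Step 1: localization.** Let $w_1^p\ge y_0$ and $\alpha=\alpha(w_1)$. Taking $s=(w_1/\alpha)^{1/n}$ in (14) gives $\tilde t(w_1)\ge w_1^p\alpha^{-1/n}-1$. In particular $\rho\le e$. For $w_2>w_1$, (2) and convexity give
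$$\tilde t(w_1)+\tilde t(w_2)+2\ge2w_1^p\alpha^{-1/n}+(w_2-w_1)^p(1-\alpha)^{-1/n}\ge\big(w_2+(2^{1/p}-1)w_1\big)^p .$$
Subtract $w_1^p+w_2^p$ from the last expression. The result vanishes at $w_2=w_1$. By concavity of the $n$-th root, its derivative in $w_2$ is at least
$$p\,w_2^{1/n}\,\frac{w_1}{w_2}\,(2^{1/N}-1)\ge\frac{p\,w_1^p}{2Nw_2}.$$
Integrating, we obtain
$$\rho(\eta_1)\rho(\eta_2)\le e^2(\eta_1/\eta_2)^{\eta_1/2}\qquad(\eta_0\le\eta_1\le\eta_2).$$

Choose $\eta_*$ with $\rho(\eta_*)\ge\frac12\sup\rho$. Then $\rho(\eta)^2\le2\rho(\eta)\rho(\eta_*)$. Put $I=[\max(\eta_0,\eta_*/2),\,2\eta_*]$. It follows that
$$\rho(\eta)\le\begin{cases}4(\eta/\eta_*)^2\,2^{2-\eta/4},&\eta_0\le\eta\le\eta_*/2,\\ 4e^{-|\eta-\eta_*|/8},&\eta\in I,\\ 4(\eta_*/\eta)^2\,2^{2-\eta_*/4},&\eta\ge2\eta_* .\end{cases}$$
So for $L$ large,
$$W_I:=Ne^{-H_n}\int_I\rho\,d\eta\ \ge\ W^+-C\eta_*^{-2}\ \ge\ \tfrac14 .\tag{15}$$

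**Step 2: the entropy formula.** Let $\mu$ be the normalized restriction of $e^{w^p-t}d(w^p)$ to $\{\eta\in I\}$. It is carried by an interval $(w_1,w_2)$ on which $t$ is finite, and $w_1^p=N\min I$. Use the notation of Section 4 for this measure. Since $M^p/N\in I$,
$$\max(L,\eta_*/2)\le\tau\le4\eta_*,\qquad \tfrac14\le w/M\le4,\qquad |dX/d\eta|\le2 .$$

Let $X_*$ be the value of $\tau(1-w/M)$ at $\eta_*$. By Step 1, $\mu(|X-X_*|>R)\le Ce^{-cR}$. Since $v^n\le(v^N)^{1/2}$ and $1-v^n\le1-v^N$, we also get $\mathbb E'|X-X_*|\le C$. As $\mathbb E'X=0$, we have $|X_*|\le C$. Thus
$$\mu(|X|>R)\le Ce^{-cR}\qquad(R>0).\tag{16}$$

By (3) and (14),
$$\begin{aligned}\mathbb E\tilde t&\ge\tilde t(w_1)+\int_{w_1}^{w_2}t'v^N\,dw\ge\tilde t(w_1)+ps(M-w_1)-\tau\big(1-\alpha(w_1)\big)\\&\ge n\tau+\sigma\phi(\tau/\tau_0)-\omega(sw_1).\end{aligned}$$
Here $sw_1\ge w_1^p$, so $\omega(sw_1)\le C\tau^{-2}$ by (12). Put $\mathcal D=\mathbb E\phi(r)$. The equality case of Lemma 8 gives $\mathcal D<\infty$ and
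$$\log W_I\le\mathbb Eb(X)-\mathcal D-\sigma\phi(\tau/\tau_0)+C\tau^{-2}.\tag{17}$$

**Step 3: stability.** We claim that
$$\mathbb E(X-1/N)^2\le V+C\big(\sqrt{\mathcal D}+\mathcal D\log\tau+\tau^{-1}\big).\tag{18}$$
Put $\Delta=X-\frac1N-\xi$ and $Z=X-\frac1N+\xi$. Then $d\Delta/d\ell=r-1$, and $\mathbb E\Delta=\mathbb E(r-1)/N$ by (10). Fubini's theorem gives
$$\mathbb E(X-1/N)^2-V=\mathbb E\Delta\;\mathbb EZ+\int_0^\infty\big(r(l)-1\big)A(l)\,dl,\qquad A(l)=\mathbb E\big[(Z-\mathbb EZ)1_{\ell>l}\big].$$

We have $\mu(\ell>l)\le Ne^{-l}$, $\mu(\ell<l)\le\exp(-Ne^{-l})$ and $0\le H_N-\log N\le1$. So $\xi$, and hence $Z$, satisfies a bound of the form (16).

Put $\theta=\min(v^N,1-v^N)$ and $\Lambda=\log(1/\theta)$. The tail bound gives $|A|\le C\theta\Lambda$. We use three further facts:

- $g\ge v^N(1-v^N)\ge\theta/2$;
- under $\mu$, $\theta$ is uniformly distributed on $(0,\frac12)$;
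- $|r-1|\le C\big(\sqrt{\phi(r)}+\phi(r)\big)$.

By the Cauchy–Schwarz inequality, the term $\mathbb E\Delta\,\mathbb EZ$ and the integral over $\{\Lambda\le3\log\tau\}$ are both at most $C(\sqrt{\mathcal D}+\mathcal D\log\tau)$. Since $\int r\,dl\le4\tau$, the rest of the integral is at most
$$C\tau\cdot\tau^{-3}\log\tau+C\,\mathbb E\big[\Lambda 1_{\Lambda>3\log\tau}\big]\le C/\tau .$$
This proves (18).

**Step 4: proof of (13).** Note that $\frac p2(V-N^{-2})=c_1$. For $L$ large, (11), (16) and (18) give
$$\mathbb Eb(X)-\mathcal D\le\frac{c_1}\tau+\frac{C\sqrt{\mathcal D}}\tau-\frac{\mathcal D}2+\frac C{\tau^2}\le\frac{c_1}\tau+\frac C{\tau^2}.$$
With (15) and (17),
$$-\log2\le\log W^+\le\frac{c_1}\tau+\frac C{\tau^2}-\sigma\phi(\tau/\tau_0).$$
So $\phi(\tau/\tau_0)\le C$, and therefore $c\le\tau/\tau_0\le C$. On this range $\phi(z)\ge c(1/z-1)^2$. Completing the square gives $\log W^+\le c_1/\tau_0+C/\tau_0^2$, which proves (13).

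**Step 5: the limit $x\to0$.** Fix $N,q,\beta$. By Lemma 7(b), some $y_0$ satisfies (12); put $w_0=y_0^{1/p}$. If $W^+<\frac12$ and $x$ is small, then $W(x)<1$.

Otherwise $\eta_*\ge c\tau_0\to\infty$, and $\rho(\eta_*)\ge c/\eta_*$ by (15). With $w_*=(N\eta_*)^{1/p}$, inequality (2) gives
$$(w_*-w_0)^p\big(1-\alpha(w_0)\big)^{-1/n}\le\tilde t(w_*)-\tilde t(w_0)\le w_*^p+\log\eta_*+C .$$
Hence $E_t(w_0)\to0$. By truncation at $w_0$ and Lemma 5, the part of $J(t)$ coming from $(0,w_0)$ is at most $f(1-E_t(w_0))=o(1)$. So the last term in (13) can be replaced by $o(x^\sigma)$, which is $o(x)$. ∎

## 6. A lower bound to second order

Define
$$c_2=\frac{p^2}2\Big(V^2+\frac{U^2}V\Big)+\frac1{n^2}\Big(\frac{N(N-2)}3H_n^{(3)}-\frac12H_n^{(2)}-\frac1{N^2}\Big).$$

**Proposition 10.** For fixed $N,q,\beta$, as $x\to0$,
$$\log W(x)\ge\frac{c_1x}\sigma+\frac{c_2x^2}{\sigma^2}+O(x^3).$$
Moreover, $3c_2/c_1>7$ for all $N$, and $3c_2/c_1>10$ for $N=2,3$.

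*Proof.* **The measure.** Let $\tau$ be large, $s=(n\tau)^{1/N}$ and $M=s^n$. Define
$$r(\ell)=1+\frac p\tau\Big(V+\frac UV\xi\Big)\quad(\ell\le\sqrt\tau),\qquad r(\ell)=e^{-\ell}\quad(\ell>\sqrt\tau).$$
Let $X$ be the primitive of $r$ with $\mathbb E'X=0$. Then $|X|\le C\min(1+\ell,\sqrt\tau)$.

Let $\mu$ be the law of $w=M(1-X/\tau)$ when $\ell$ has density $g$. It is carried by an interval $(w_1,w_2)$ with $w_i=M(1+o(1))$. The quantities attached to $\mu$ in Section 4 are the given $M,s,\tau,X,r$.

Since $\mathbb E'\ell=H_n$, for $\ell\le\sqrt\tau$ we have
$$X=\xi+\frac1N+\frac p\tau\Big(V\xi+\frac U{2V}\xi^2\Big)+\text{const},\qquad \text{const}=O(1/\tau).$$
The event $\ell>\sqrt\tau$ has probability at most $Ne^{-\sqrt\tau}$. Therefore
$$\mathbb E\Big(X-\frac1N\Big)^2=V+\frac{2p}\tau\Big(V^2+\frac{U^2}V\Big)+O(\tau^{-2}),\qquad \mathbb E\phi(r)=\frac{p^2}{2\tau^2}\Big(V^2+\frac{U^2}V\Big)+O(\tau^{-3}).$$
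Also, up to $O(1/\tau)$, we have $\mathbb EX^2=V+N^{-2}$ and $\mathbb EX^3=2U+3V/N+N^{-3}$. Substitution in (11) gives
$$\mathbb Eb(X)-\mathbb E\phi(r)=\frac{c_1}\tau+\frac{c_2}{\tau^2}+O(\tau^{-3}).\tag{19}$$

**The profile.** Take $t_0$ from Lemma 7(d) with $z=sw_1\sim n\tau$. Put $t(w)=t_0(sw)-N\sigma\log s$ on $(0,w_1]$. Continue it on $(w_1,w_2)$ by integrating $t'=s/v$, and set $t=\infty$ on $[w_2,\infty)$.

The function $t(w)-sw$ is nondecreasing. So (9), after rescaling, gives $Q(t)=1+O(e^{-c\tau})$. Up to errors $O(e^{-c\tau})$,
$$E(t)=s^{-N}(sw_1-S)+s^{-n}(M-w_1)=1-\sigma/\tau,$$
$$\mathbb Et=t(w_1)+s(M-w_1)=G+\sigma-\sigma\log(n\tau)+n\tau .$$
On $(w_1,w_2)$ we have $\Phi_{m-1}(w^p)=e^{w^p}(1+O(e^{-c\tau}))$. Lemma 8 and (19) now give
$$\log\frac{J(t)}{Q(t)^\delta}\ge\log D+\sigma\log\frac\tau\sigma+\frac{c_1}\tau+\frac{c_2}{\tau^2}+O(\tau^{-3}).$$
Choose $\tau$ by $\sigma/\tau=x+x^4$. Then $E(t)\le1-x$ for small $x$, and the expansion follows.

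**The constants.** For $N=2$, $c_1=1$ and $c_2=22/5$. For $N=3$, $c_1=15/16$ and $c_2>3.29$. In both cases $3c_2/c_1>10$.

For $N\ge3$, expanding $V^2=(H_n^{(2)}+N^{-2})^2$ gives
$$\frac{c_2}{p^2}\ge\frac{(H_n^{(2)})^2}2+\frac{U^2}{2V}+\frac{N-2}{3N}H_n^{(3)} .$$
Here $U,H_n^{(3)}\ge\frac98$ and $V<\zeta(2)$. So both $3U^2/V$ and $2H_n^{(3)}$ are at least $\frac94$. Hence
$$\frac{3c_2}{c_1}\ge6c_1+\frac{\frac94(1+\frac1n)+\frac94(1-\frac1n)}{H_n^{(2)}}\ge3\zeta(2)+\frac9{2\zeta(2)}>7 .\qquad∎$$

## 7. Proofs of Theorems 1 and 2

**Proof of Theorem 1.** Propositions 9 and 10 give
$$W(x)=1+\frac{c_1}\sigma x+o(x).$$
By Lemma 5, $W$ is bounded and upper semicontinuous, and $W(1-)=0$. So Lemma 6 applies with $k_0=k_*$.

The function $\Theta_k=P_k^\sigma W$ tends to $1$ at $x=0$ and to $0$ at $x=1$. It therefore attains its supremum exactly when $k\in\mathcal K$. By (6), the theorem holds with $a_c=Nk_c$. ∎

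**Proof of Theorem 2.** By Lemma 6, it suffices to find $x$ with $\Theta_{k_*}(x)>1$.

*Small $\sigma$.* By (5) and Proposition 10,
$$\log\Theta_{k_*}(x)\ge\Big(c_2-\frac{c_1\sigma}3+\frac{c_1^2}{6\sigma}\Big)\frac{x^2}{\sigma^2}+O(x^3).$$
The coefficient is positive if $\sigma\le3c_2/c_1$. This covers $\sigma\le7$ for every $N$, and $\sigma\le10$ for $N=2,3$.

*Large $\sigma$.* We have $P_{k_*}\ge1/k_*$ and $k_*^\sigma\le e^{2/\sigma}$. So it suffices to find $x$ with $W(x)>e^{2/\sigma}$.

Take $t(w)=N(\sigma-\delta)\log w$, truncated where $w^p$ equals
$$y_1=4^{-1/n}N(\sigma-\delta)\le S .$$
Direct integration gives
$$E(t)=\frac1{4N},\qquad Q(t)=\frac\sigma\delta\,y_1^n,\qquad J(t)=\sum_{j\ge m}\frac{y_1^{\,j-S+n\delta}}{(j-1)!\,(j-S+n\delta)} .$$
Write $j=m+i=S+\vartheta+i$. Log-convexity of $\Gamma$ gives $\Gamma(S+i+\vartheta)\le(S+i)^{\vartheta-1}\Gamma(S+i+1)$. Since $y_1\le S$, replacing $\vartheta$ by $1$ does not increase any term.

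Put $x_1=1-\frac1{4N}$. Using (7) and Stirling's bound $\Gamma(S+1)\le\sqrt{2\pi S}\,(S/e)^Se^{1/(12S)}$, we obtain $W(x_1)\ge\Pi\,\Sigma$, where
$$\Pi=\frac{y_1\,e^{-H_n-1/(12S)}}{\sqrt{2\pi S}}\Big(\frac{x_1p^N}e\Big)^\sigma,\qquad \Sigma=\sum_{i\ge0}\frac{y_1^{\,i}}{(S+1)\cdots(S+i)}\cdot\frac{e^\delta}{1+i+n\delta}.$$

*Case $N=2$, $\sigma\ge10$.* Here $y_1\ge0.45\sigma$ and $\Sigma\ge1$. Also
$$\Pi\ge\frac{4.5\,e^{-1-1/120}}{\sqrt{20\pi}}\Big(\frac7{2e}\Big)^{10}>2>e^{1/5}.$$

*Case $N=3$, $\sigma\ge10$.* Here $y_1\ge1.35\sigma$, so
$$\Pi\ge\frac{13.5\,e^{-3/2-1/240}}{\sqrt{40\pi}}\Big(\frac{99}{32e}\Big)^{10}>0.97 .$$
We have $y_1/(S+i)\ge13.5/(20+i)$ and $e^\delta/(1+2\delta)\ge\sqrt e/2$. For $i\ge1$, we have $e^\delta/(1+i+2\delta)\ge1/(1+i)$. The first four terms give
$$\Sigma>0.82+0.32+0.13+0.05=1.32.$$
Thus $\Pi\Sigma>1.28>e^{1/5}$.

*Case $N\ge4$, $\sigma\ge8N$.* We have $N\log p\ge1+\frac1{2N}+\frac1{3N^2}$ and $\log x_1\ge-\frac1{4N}-\frac1{16N^2}$. So $(x_1p^N/e)^\sigma\ge e^{\sigma/(4N)}\ge e^2$. Also
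$$\Big(\frac{y_1}{S+n}\Big)^n\ge\frac{p^n}4\Big(1-\frac2{\sigma+1}\Big)^n\ge\frac38 .$$
Hence each of the first $n$ terms of $y_1\Sigma$ is at least $3S/(8n)$. Since $e^{H_n}\le en$,
$$\Pi\Sigma\ge\frac{3e}{8\sqrt{2\pi}}\sqrt{\frac\sigma n}\;e^{-1/(12S)}>1.14>e^{1/16}\ge e^{2/\sigma}.$$

These cases complete the proof. ∎

## 8. Proof of Theorem 3

All constants in this section are absolute. We assume $N\ge\sigma^{10}$, and $o(1)$ refers to $\sigma\to\infty$, uniformly in the other parameters. We apply Proposition 9 with
$$y_0=N\sigma+\sqrt{6N\sigma\log\sigma}.$$

**Condition (12).** Clearly $y_0\ge LN$ for large $\sigma$. Write $z=N\sigma\upsilon$. The function $\upsilon^2e^{-N\sigma\phi(\upsilon)}$ decreases for $\upsilon\ge1+2/(N\sigma)$, and at $z=y_0$ it equals $(1+o(1))\sigma^{-3}$. By Lemma 7(b), for $z\ge y_0$ and large $\sigma$,
$$\omega(z)\le2e^{-N\sigma\phi(\upsilon)}\le(\sigma\upsilon)^{-2}=(N/z)^2 .$$

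**A lower bound for $D$.** Put $\varepsilon=(N\sigma)^{-1/2}$ and $t(w)=w-\varepsilon(N\sigma-w)_+$. For $z\ge N\sigma$,
$$\mathcal G_t(z)=-p\sigma\big(1-(1+\varepsilon)^{-n}\big)\le-\sigma+\frac{p\sigma}{n\varepsilon}\le-\sigma+C .$$
Let $\gamma$ be as in the proof of Lemma 7. Then $\mathbb Ee^{\varepsilon(q-\gamma)}=e^{\varepsilon q}(1+\varepsilon)^{-q}\le e^{\varepsilon^2q/2}$, and so
$$Q(t)=\delta^q\,\Gamma(q+1)\,\mathbb Ee^{\varepsilon(q-\gamma)_+}\le2\,\delta^q\,\Gamma(q+1)\,e^{\varepsilon^2q/2}.$$
Now $\varepsilon^2q\delta=1$ and $q^{\delta/2}\le CS^{\delta/2}$. Stirling's formula gives $e^G\le Ce^{-\sigma}(N\sigma/e)^{N\sigma}S^{\delta/2}$. Since $e^{H_n}\ge N$ and $(e/p^N)^\sigma\ge e^{-\sigma/n}\ge c$,
$$D\ge c\,N\,(e/S)^S\,S^{-\delta/2}.\tag{20}$$

**An upper bound for $B(y_0)$.** Put
$$K=y_0^{1-S}e^{y_0}=y_0(e/S)^Se^{S\phi(y_0/S)}.$$
Since $S\phi(y_0/S)\le(y_0-S)^2/(2S)=3\log\sigma+o(1)$,
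$$\chi(y_0)\le K\le C\sigma^3S\,(e/S)^S .$$
Next, $\chi_1(y_0)=K\sum_{j\ge m}\pi_{j-1}/(j-S)$, where $\pi_i=e^{-y_0}y_0^i/i!$. These Poisson weights sum to one, and each is at most $CS^{-1/2}$. Splitting the sum at $j=2S$ gives
$$\chi_1(y_0)\le CKS^{-1/2}(\vartheta^{-1}+\log S).$$
Combine these bounds with (20) and the hypothesis $\vartheta^{1-\delta}\ge\frac12$:
$$\frac{B(y_0)}D\le\frac{C\sigma^3\sqrt S}N\,(\vartheta^{-1}+\log S)^{1-\delta}\le\frac{C\sigma^{7/2}\log N}{\sqrt N}=\frac{o(1)}\sigma .$$

Since $x^\sigma\le x^2$, Proposition 9 now gives
$$\log W(x)\le\frac{c_1x}\sigma+\frac{o(1)\,x^2}\sigma\qquad\text{uniformly for }0<x<1 .$$

**Conclusion.** Put $h=k_*-1=2c_1/\sigma^2\le\frac12$. All nonconstant Taylor coefficients of $(1-s)^h$ are negative. Hence $P_{k_*}(x)\le1-\frac h2x-\frac h{12}x^2$ on $(0,1)$. For $\sigma\ge\sigma_0$ it follows that
$$\log\Theta_{k_*}(x)\le\Big(-\frac{c_1}6+o(1)\Big)\frac{x^2}\sigma<0\qquad(0<x<1).$$
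So $k_*\notin\mathcal K$. Since $(0,k_*)\subset\mathcal K$, we conclude that $\mathcal K=(0,k_*)$. ∎

**Remark.** For $\beta>0$, some lower bound on $\vartheta=m-S$ is necessary. Fix $N,\beta,m$ and let $\vartheta\downarrow0$. The profile $p(S-\vartheta)\log w$, truncated at $1$, gives
$$f(\tfrac12)\ge\frac{(\vartheta/S)^\delta}{2\vartheta\,(m-1)!}\to\infty ,$$
while $D$ stays bounded by (7). So $a_c\to\infty$, and by Lemma 6 the threshold is attained for small $\vartheta$.

## 9. Proof of Theorem 4

Take $\beta=0$ and $q=N$. Then $\sigma=\delta=1$ and $m=N$. Passing from $\Phi_N$ to $\Phi_{N-1}$ replaces $J$ by $J+Q/n!$. So (6) and its attainment criterion hold for $\mathcal B_{Nk}$, with $W$ replaced by
$$\widehat W(x)=W(x)+Rx,\qquad R=\frac1{n!\,D}\le p\,e^{1-H_n}.$$
The bound on $R$ follows from $e^G\le N!$ in Lemma 7(a).

Lemma 6 applies to $\widehat W$ with $d=c_1+R$ and $k_0=1+2d$, since $\widehat W(1-)=R<k_0$. Write $\widehat\Theta_k=P_k\widehat W$. By (5) and Proposition 10,
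$$\widehat\Theta_{k_0}(x)\ge1+\Big(c_2+\frac{c_1^2}2-\frac{d^2+d}3\Big)x^2+O(x^3).$$
The coefficient is positive in every dimension:

- For $N=2$, $d\le3$ and $c_2+c_1^2/2=4.9>4$.
- For $N\ge3$, $R<1$, so $d<2$. Also $c_2+c_1^2/2>\frac73c_1+\frac12c_1^2>2$, because $c_1>0.82$.

Thus $\mathcal K=(0,k_c]$ with $1<k_c<\infty$.

It remains to exclude the endpoint $x=1$, where $\widehat\Theta_k\to R/k$. Fix a profile $t$ with $E(t)=1$, and consider $t(\cdot/s)$ for small $s$. It has $E=s^N$ and $Q=s^NQ(t)$, and the first Taylor term gives $J\ge cs^{Np}$. Hence $f(1-\varepsilon)\ge c\,\varepsilon^{1/n}$. For $k>1/n$ and small $\varepsilon$,
$$k\,\widehat\Theta_k(1-\varepsilon)=(1-\varepsilon^k)\Big(R+\frac{f(1-\varepsilon)}D\Big)>R .$$
So for $k>1/n$, the function $\widehat\Theta_k$ attains its supremum exactly when $k\in\mathcal K$. The theorem follows with $a^\sharp=Nk_c$. ∎
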